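\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sto}{\stackrel{\sigma}{\rightharpoonup}}
\newcommand{\step}[1]{\medskip\noindent\framebox{\textbf{#1}}\ }

\title{Relaxed minimizing movements along a sequence of functionals: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Flei{\ss}ner's theorem that relaxed minimizing movements along a sequence of functionals on a metric space converge to a gradient flow of the limit functional. A single inequality, which compares the discrete solution at two times, yields the a priori bound, the limit curve and the energy inequality. Neither a Gronwall lemma nor weak compactness is needed.
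\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let functionals $\phi_\epsilon$ approximate a functional $\phi$ on a metric space $(\SS,d)$. If we run the minimizing movement scheme for $\phi_{\epsilon(\tau)}$ with time step $\tau$ and let $\tau\to0$, we may hope to obtain a gradient flow of $\phi$. The main theorem of Flei{\ss}ner \cite[Theorem 3.4]{F} gives a sufficient condition for this, and it allows each minimum problem to be solved only approximately.

Our purpose is to prove this theorem, in its full generality, by a shorter and more elementary argument.

\paragraph{Curves of maximal slope and $\Gamma$-convergence}
In a metric space, gradient flows are understood as curves of maximal slope \cite{DMT,AGS}, which are defined by an energy dissipation inequality. This inequality is not stable under $\Gamma$-convergence alone. It becomes stable under an additional lower limit condition on the slopes, as shown by Sandier and Serfaty \cite{SS} and by Colombo and Gobbino \cite{CG}.

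\paragraph{Minimizing movements}
For De Giorgi's minimizing movements \cite{DG} along a sequence of functionals, the limit depends in general on the coupling $\epsilon=\epsilon(\tau)$; see \cite{B}. Conditions on the slopes under which every coupling works are given in \cite{O,BCGS}. The condition of \cite{F} concerns a given coupling. It asks that the quotient
\[
\chi_\tau(v):=\frac{\phi_{\epsilon(\tau)}(v)-\cY_\tau\phi_{\epsilon(\tau)}(v)}{\tau},
\]
where $\cY_\tau$ is the Moreau--Yosida approximation, asymptotically dominate half the squared relaxed slope of $\phi$.

\paragraph{The known proof}
The only proof of the theorem known to us is the original one, which adapts \cite[Chapter 3]{AGS}. It bounds the discrete solutions by a discrete Gronwall lemma \cite[Lemma 3.2.4]{AGS}. It then extracts a weak $L^2_{loc}$ limit of the discrete velocities, and a further subsequence by a refined Ascoli--Arzel\`a theorem \cite[Proposition 3.3.1]{AGS}. A separate computation gives the energy inequality. The proof of the related result in \cite{BCGS} uses the same three tools together with Helly's lemma.

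\paragraph{Aim of this paper}
We work with the following inequality instead. If $\overline u_\tau$ is the discrete solution and $e_\tau:=\phi_{\epsilon(\tau)}\circ\overline u_\tau$ is its energy, then for fixed $s<t$
\[
e_\tau(t)+\frac{d^2(\overline u_\tau(s),\overline u_\tau(t))}{2(t-s+\tau)}+\int_s^{t-\tau}\chi_\tau(\overline u_\tau(r))\,dr\ \le\ e_\tau(s)+o(1).
\]
It serves three purposes.
\begin{itemize}
\item For small $t-s$, the distance term beats the quadratic lower bound on the energy. Boundedness therefore passes from time $s$ to time $t$. This replaces the Gronwall lemma.
\item Convergence at rational times forces convergence at all times. One diagonal subsequence is the only extraction in the proof of the theorem.
\item The inequality keeps its form when we take the \emph{lower limit} of each term, and differentiating the result gives the energy inequality. Discrete velocities, weak limits and Helly's lemma do not appear.
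\end{itemize}

\paragraph{Origin of the ingredients}
The one-step inequality (\ref{eq:one}) and the application of Fatou's lemma to $\chi_\tau$ are taken from \cite{F}. The concluding upper gradient argument is that of \cite{AGS,F}. Estimating the displacement by Cauchy--Schwarz is standard for minimizing movements, see e.g.\ \cite{JKO}, and our passage from rational to all times is the classical idea behind the Ascoli--Arzel\`a theorem. The closest precedent for our limit passage is \cite[Theorem 3.1]{CG}, recently adapted to elliptic regularization in \cite{GQ}, where a nonincreasing limit energy is produced by Helly's lemma. The criterion (\ref{eq:riesz}) for absolute continuity goes back to F.~Riesz \cite{R} for real functions. We reduce to that case by composing with a distance function, as in the proof of \cite[Theorem 1.1.2]{AGS}. Our contribution is the observation that one inequality and its lower limit carry the entire proof.

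\paragraph{Plan of the paper}
Section \ref{sec:prel} fixes the terminology. Section \ref{sec:main} contains the theorem, its proof, and two supplements from \cite{F} which now follow at once. Section \ref{sec:final} comments on the hypotheses.

\section{Preliminaries}\label{sec:prel}

\subsection{Topological assumptions}

We are given a metric space $(\SS,d)$ and a Hausdorff topology $\sigma$ on $\SS$ such that
\begin{equation}\label{eq:dlsc}
v_k\sto v,\quad w_k\sto w\quad\Rightarrow\quad \liminf_{k\to\infty}d(v_k,w_k)\ge d(v,w).
\end{equation}
Boundedness always refers to $d$.

\subsection{Gradient flows in metric spaces}

A curve $v:I\to\SS$ on an interval $I$ is (locally) \emph{absolutely continuous} if there is a (locally) integrable function $m$ with $d(v(s),v(t))\le\int_s^t m(r)\,dr$ for all $s\le t$ in $I$. Its \emph{metric derivative} $|v'|(t):=\lim_{s\to t}d(v(s),v(t))/|s-t|$ then exists a.e., and $|v'|\le m$ a.e.\ \cite[Theorem 1.1.2]{AGS}.

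For $\phi:\SS\to(-\infty,+\infty]$, the \emph{local slope} at a point of finite energy and the \emph{relaxed slope} are
\begin{align*}
|\partial\phi|(v)&:=\limsup_{d(w,v)\to0}\frac{(\phi(v)-\phi(w))^+}{d(v,w)},\\
|\partial^-\phi|(v)&:=\inf\Big\{\liminf_{k\to\infty}|\partial\phi|(v_k):\ v_k\sto v,\ \sup_k\{d(v_k,v),\phi(v_k)\}<+\infty\Big\}.
\end{align*}
We call $|\partial^-\phi|$ a \emph{strong upper gradient} if, along every absolutely continuous $v:(a,b)\to\SS$, the function $|\partial^-\phi|\circ v$ is Borel and
\begin{equation}\label{eq:sug}
|\phi(v(t))-\phi(v(s))|\le\int_s^t|\partial^-\phi|(v(r))\,|v'|(r)\,dr\qquad(a<s\le t<b).
\end{equation}
Suppose that $|\partial^-\phi|$ is a strong upper gradient, or a weak one in the sense of \cite[Section 2.1]{F}. A locally absolutely continuous curve $u$ is then a \emph{curve of maximal slope} for $\phi$ with respect to $|\partial^-\phi|$ if
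\begin{equation}\label{eq:edi}
\phi(u(s))-\phi(u(t))\ \ge\ \frac12\int_s^t|\partial^-\phi|^2(u(r))\,dr+\frac12\int_s^t|u'|^2(r)\,dr
\end{equation}
for a.e.\ $s\le t$.

\subsection{Real functions}\label{subsec:real}

Besides Fatou's lemma, we use two textbook theorems of Lebesgue \cite[Chapter 5]{Roy}.
\begin{itemize}
\item A nondecreasing function $F:[0,T]\to\R$ is differentiable a.e., and $\int_s^tF'\le F(t)-F(s)$ for $s\le t$.
\item Let $f:[0,T]\to\R$ be absolutely continuous in the classical sense: $\sum_i|f(b_i)-f(a_i)|$ tends to $0$ with $\sum_i(b_i-a_i)$, uniformly over finite families of disjoint intervals $(a_i,b_i)$. Then $f$ is differentiable a.e., and $\int_s^tf'=f(t)-f(s)$.
\end{itemize}

\section{Main theorem}\label{sec:main}

\subsection{The relaxed scheme and its convergence}

Let $\phi,\phi_\epsilon:\SS\to(-\infty,+\infty]$ $(\epsilon>0)$ be functionals, none identically $+\infty$. Fix a coupling $\epsilon(\tau)>0$ with $\epsilon(\tau)\to0$ as $\tau\to0$. The following three assumptions are those of \cite{F}.

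\begin{assumption}\label{ass:co}
For some $A,B>0$ and $u_\star\in\SS$,
\begin{equation}\label{eq:coercive}
\phi_\epsilon(v)\ge-A-B\,d^2(v,u_\star)\qquad(v\in\SS,\ \epsilon>0).
\end{equation}
If $\epsilon_k\to0$, then every bounded sequence $(v_k)$ with $\sup_k\phi_{\epsilon_k}(v_k)<+\infty$ has a $\sigma$-convergent subsequence.
\end{assumption}

\begin{assumption}\label{ass:liminf}
If $\epsilon_k\to0$ and $(v_k)$ is bounded with $v_k\sto v$, then $\liminf_k\phi_{\epsilon_k}(v_k)\ge\phi(v)$.
\end{assumption}

For $\tau<1/(2B)$ and $\phi_{\epsilon(\tau)}(v)<+\infty$, set
\begin{align*}
\cY_\tau\phi_{\epsilon(\tau)}(v)&:=\inf_{w\in\SS}\Big\{\phi_{\epsilon(\tau)}(w)+\frac{d^2(w,v)}{2\tau}\Big\},\\
\chi_\tau(v)&:=\frac{\phi_{\epsilon(\tau)}(v)-\cY_\tau\phi_{\epsilon(\tau)}(v)}{\tau}.
\end{align*}
The infimum is finite by (\ref{eq:coercive}), and the choice $w=v$ shows that $\chi_\tau(v)\ge0$.

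\begin{assumption}\label{ass:main}
If $\tau_k\to0$ and $(v_k)$ is bounded with $v_k\sto v$ and $\sup_k\phi_{\epsilon(\tau_k)}(v_k)<+\infty$, then
\[
\liminf_{k\to\infty}\chi_{\tau_k}(v_k)\ \ge\ \frac12|\partial^-\phi|^2(v).
\]
\end{assumption}

\paragraph{Relaxed minimizing movement scheme}
Let $\phi(u^0)<+\infty$, and take initial values such that, as $\tau\to0$,
\begin{equation}\label{eq:init}
u_\tau^0\sto u^0,\qquad\sup_\tau d(u_\tau^0,u^0)<+\infty,\qquad\phi_{\epsilon(\tau)}(u_\tau^0)\to\phi(u^0).
\end{equation}
Given tolerances $\gamma_\tau>0$ with $\gamma_\tau\to0$, choose $u_\tau^1,u_\tau^2,\dots$ successively with
\begin{equation}\label{eq:scheme}
\phi_{\epsilon(\tau)}(u_\tau^j)+\frac{d^2(u_\tau^j,u_\tau^{j-1})}{2\tau}\ \le\ \cY_\tau\phi_{\epsilon(\tau)}(u_\tau^{j-1})+\gamma_\tau\tau.
\end{equation}
We only consider $\tau<1/(2B)$ so small that $\phi_{\epsilon(\tau)}(u_\tau^0)<+\infty$. Such points then exist and have finite energy. The discrete solution is $\overline u_\tau(t):=u_\tau^{\lceil t/\tau\rceil}$ for $t\ge0$.

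\begin{theorem}[{Flei{\ss}ner \cite[Theorem 3.4]{F}}]\label{thm:main}
Under Assumptions \ref{ass:co}--\ref{ass:main}, let $\overline u_\tau$ be given by (\ref{eq:init}) and (\ref{eq:scheme}). Every sequence of time steps tending to $0$ has a subsequence $(\tau_k)$ such that $\overline u_{\tau_k}(t)\sto u(t)$ for all $t\ge0$. The limit $u:[0,+\infty)\to\SS$ is locally absolutely continuous, $u(0)=u^0$, and for all $t\ge0$
\begin{equation}\label{eq:ei}
\phi(u^0)-\phi(u(t))\ \ge\ \frac12\int_0^t|\partial^-\phi|^2(u(r))\,dr+\frac12\int_0^t|u'|^2(r)\,dr.
\end{equation}
If $|\partial^-\phi|$ is a strong upper gradient for $\phi$, then (\ref{eq:ei}) is an equality and $u$ is a curve of maximal slope for $\phi$ with respect to $|\partial^-\phi|$.
\end{theorem}

\paragraph{Comments on the statement}
In \cite{F}, Assumption \ref{ass:main} is written for families indexed by $\tau$ and is applied along sequences $\tau_k\to0$. We have written it in the form in which it is applied. Example \ref{ex} shows that it has to be read in this way.

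Should $|\partial^-\phi|\circ u$ fail to be measurable, its integrals are understood as upper integrals. The proof provides a Borel majorant.

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau_k\to0$ and abbreviate
\[
u_k(t):=\overline u_{\tau_k}(t),\qquad e_k(t):=\phi_{\epsilon(\tau_k)}(u_k(t)),\qquad g_k(t):=\chi_{\tau_k}(u_k(t))\ge0.
\]

\step{Two-point inequality}
By the definition of $\chi_\tau$, inequality (\ref{eq:scheme}) says that
\begin{equation}\label{eq:one}
\phi_{\epsilon(\tau)}(u_\tau^j)+\frac{d^2(u_\tau^j,u_\tau^{j-1})}{2\tau}+\tau\chi_\tau(u_\tau^{j-1})\ \le\ \phi_{\epsilon(\tau)}(u_\tau^{j-1})+\gamma_\tau\tau.
\end{equation}
Fix $0\le s<t$. For $\tau=\tau_k<t-s$, sum (\ref{eq:one}) over $m<j\le n$, where $m=\lceil s/\tau\rceil$ and $n=\lceil t/\tau\rceil$. We have $(n-m)\tau\le t-s+\tau$, and Cauchy--Schwarz gives $d^2(u_\tau^m,u_\tau^n)\le(n-m)\sum_jd^2(u_\tau^j,u_\tau^{j-1})$. Moreover, $m\le\lceil r/\tau\rceil\le n-1$ for $r\in[s,t-\tau]$. Hence, as $k\to\infty$,
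\begin{equation}\label{eq:two}
e_k(t)+\frac{d^2(u_k(s),u_k(t))}{2(t-s+\tau_k)}+\int_s^{t-\tau_k}g_k(r)\,dr\ \le\ e_k(s)+o(1).
\end{equation}
Taking $s=0$, we see that $\limsup_ke_k(t)\le\phi(u^0)$ for every $t\ge0$.

\step{Existence of $u$}
Suppose that $(u_k(s))_k$ is bounded and $0<t-s<1/(2B)$. By (\ref{eq:two}) and (\ref{eq:coercive}), the distances $\rho_k:=d(u_k(s),u_k(t))$ satisfy
\[
\frac{\rho_k^2}{2(t-s+\tau_k)}\ \le\ C+B(\rho_k+C)^2
\]
for large $k$, with $C$ independent of $k$. Since $\frac1{2(t-s)}>B$, they are bounded. Any time is reached from $0$ in finitely many such steps. So $(u_k(t))_k$ is bounded for every $t$, and by (\ref{eq:coercive}) so is $(e_k(t))_k$.

By Assumption \ref{ass:co} and a diagonal argument, we pass to a subsequence such that $u_k(q)\sto u(q)$ for all rational $q\ge0$. Here $u(0)=u^0$. Set
\[
e(t):=\liminf_{k\to\infty}e_k(t)\in\R,\qquad g(t):=\liminf_{k\to\infty}g_k(t)\in[0,+\infty].
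\]
Let $t>0$. Every subsequence of $(u_k(t))_k$ has a further subsequence with a $\sigma$-limit $x$. By (\ref{eq:dlsc}) and (\ref{eq:two}), any such $x$ satisfies
\[
d^2(u(q),x)\le2(t-q)\big(\phi(u^0)-e(t)\big)\qquad\text{for all rational }q\in[0,t).
\]
Thus $x$ is the $d$-limit of $u(q)$ as $q\uparrow t$, whatever the subsequence. Therefore the whole sequence $(u_k(t))_k$ $\sigma$-converges, and we call its limit $u(t)$.

\step{Energy inequality}
Take the lower limit in (\ref{eq:two}). Its superadditivity, (\ref{eq:dlsc}) and Fatou's lemma give
\[
e(t)+\frac{d^2(u(s),u(t))}{2(t-s)}+\int_s^tg(r)\,dr\ \le\ e(s)\qquad(0\le s<t).
\]
So $g$ is locally integrable, $F(t):=-e(t)-\int_0^tg$ is nondecreasing, and
\begin{equation}\label{eq:riesz}
d^2(u(s),u(t))\le2(t-s)\big(F(t)-F(s)\big).
\end{equation}
Fix $s$ and let $f(r):=d(u(s),u(r))$. Then $|f(b)-f(a)|\le d(u(a),u(b))$. For disjoint intervals $(a_i,b_i)\subset[0,T]$, (\ref{eq:riesz}) and Cauchy--Schwarz yield
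\[
\Big(\sum_i|f(b_i)-f(a_i)|\Big)^2\le2\big(F(T)-F(0)\big)\sum_i(b_i-a_i).
\]
Hence $f$ is locally absolutely continuous, and $|f'|\le\sqrt{2F'}$ a.e.\ by (\ref{eq:riesz}). It follows that $d(u(s),u(t))=f(t)-f(s)\le\int_s^t\sqrt{2F'}$ for $t\ge s$. As $s$ was arbitrary, $u$ is locally absolutely continuous and $\frac12|u'|^2\le F'$ a.e. Integrating, we obtain
\begin{equation}\label{eq:e}
e(s)-e(t)\ \ge\ \int_s^tg(r)\,dr+\frac12\int_s^t|u'|^2(r)\,dr\qquad(0\le s\le t).
\end{equation}
Now (\ref{eq:init}), Assumption \ref{ass:liminf} and Assumption \ref{ass:main} say, respectively, that
\begin{equation}\label{eq:id}
e(0)=\phi(u^0),\qquad e\ge\phi\circ u,\qquad g\ge\tfrac12|\partial^-\phi|^2\circ u.
\end{equation}
Thus (\ref{eq:e}) with $s=0$ implies (\ref{eq:ei}).

\step{$u$ is a curve of maximal slope}
Let $|\partial^-\phi|$ be a strong upper gradient, and extend $u$ by $u^0$ to negative times. Then (\ref{eq:sug}) and $ab\le\frac12a^2+\frac12b^2$ give the reverse of (\ref{eq:ei}). So (\ref{eq:ei}) is an equality between finite numbers. Subtracting the equalities at times $s$ and $t$ gives (\ref{eq:edi}), with equality, for all $0\le s\le t$.
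\end{proof}

\subsection{Supplement to Theorem \ref{thm:main}}

\paragraph{Weak upper gradients}
Since (\ref{eq:e}) holds for every starting time, the following result requires no second passage to the limit.

\begin{proposition}[{\cite[Proposition 3.7]{F}}]
In the setting of Theorem \ref{thm:main}, assume also that $\phi_{\epsilon(\tau_k)}(v_k)\to\phi(v)$ whenever $\tau_k\to0$, $v_k\sto v$ and
\[
\sup_k\big\{\chi_{\tau_k}(v_k),\,d(v_k,v),\,\phi_{\epsilon(\tau_k)}(v_k)\big\}<+\infty.
\]
Then (\ref{eq:edi}) holds for a.e.\ $s\ge0$ and all $t\ge s$. In particular, $u$ is a curve of maximal slope if $|\partial^-\phi|$ is a weak upper gradient.
\end{proposition}

\begin{proof}
For a.e.\ $s$ we have $g(s)<+\infty$, so $(g_k(s))_k$ has a bounded subsequence. Along it $e_k(s)\to\phi(u(s))$, whence $e(s)\le\phi(u(s))$. Combine this with (\ref{eq:e}) and (\ref{eq:id}).
\end{proof}

\paragraph{Non-uniform errors}
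As in \cite[Section 3.3]{F}, the term $\gamma_\tau\tau$ in (\ref{eq:scheme}) may be replaced by $\gamma_\tau^{(j)}>0$, provided that $\sum_{j\le\lceil t/\tau\rceil}\gamma_\tau^{(j)}\to0$ for every $t$. The errors enter the proof only through the term $o(1)$ in (\ref{eq:two}), so nothing else changes.

\section{Some final remarks}\label{sec:final}

In \cite{F} it is also assumed that $(\SS,d)$ is complete, and that $v_k\sto v$ and $d(v_k,w_k)\to0$ imply $w_k\sto v$. The proof above uses neither property.

Finally, we justify our reading of Assumption \ref{ass:main}. If it were imposed only on families $(v_\tau)$ defined for \emph{all} small $\tau>0$, the theorem would be false.

\begin{example}\label{ex}
Take $\SS=\R$ with its usual distance and topology, $\epsilon(\tau)=\tau$, $u_\tau^0=u^0=0$ and $\phi(x)=-|x|-x^2$, so that $|\partial^-\phi|(x)=1+2|x|$. Let $\phi_\epsilon(x)=-|x|$ on $[0,+\infty)$ for rational $\epsilon$ and on $(-\infty,0]$ for irrational $\epsilon$, and let $\phi_\epsilon=+\infty$ elsewhere.

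Assumptions \ref{ass:co} and \ref{ass:liminf} and condition (\ref{eq:init}) hold. A family $(v_\tau)$ of finite energy can only converge to $0$, and $\chi_\tau(v_\tau)=\frac12=\frac12|\partial^-\phi|^2(0)$. So the condition for families holds too. However, the exact minimizers are $u_\tau^j=\pm j\tau$, and the only limit curves are $u(t)=\pm t$. For these, (\ref{eq:ei}) would read $t+t^2\ge t+t^2+\frac23t^3$.
\end{example}

\end{document}
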